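\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Oscr}{\mathcal{O}}
\begin{document}
\title{The Salesman's Four-Thirds Tours for Square Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The integrality gap of the subtour relaxation of the metric Travelling Salesman Problem is conjectured to be $4/3$. It suffices to prove this for the Boyd-Carr points, whose fractional edges form disjoint $4$-cycles. Boyd and Seb\H{o} studied the square points, a class containing all $1/2$-integer Boyd-Carr points, and placed their gap between $4/3$ and $10/7$.

We show that this gap is exactly $4/3$. More generally, $\frac43x$ is a convex combination of tours whenever $x$ is a $1/2$-integer solution whose $1/2$-edges can be partitioned into cycles of length three or four. A tour of the corresponding cost is found with minimum cut computations and one minimum cost perfect matching.

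We then relax $1/2$-integrality, and prove the bound $4/3$ for every Boyd-Carr point whose fractional values lie in $[7/18,11/18]$. The conjecture remains open, even for general $1/2$-integer points. Widening the interval to $[1/4,3/4]$ would settle that case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K_n=(V_n,E_n)$ be the complete graph on $n\ge3$ nodes. The \emph{metric Travelling Salesman Problem} (TSP) asks for a cheapest Hamiltonian cycle of $K_n$, for costs $c\in\Rset_+^{E_n}$ that obey the triangle inequality. We write $OPT(c)$ for the cost of such a cycle.

In a graph $G=(V,E)$, the set of edges with exactly one end in $U\subseteq V$ is denoted by $\delta(U)$. It is a \emph{cut} if $\emptyset\ne U\ne V$, and then $U$ and $V\setminus U$ are its \emph{shores}. For a vector $x$ and a multiset $F$ of edges, $x(F)$ is the sum of $x_e$ over $F$, with multiplicities. Graphs may have parallel edges unless they are called simple.

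The \emph{subtour LP} minimizes $cx$ over the polytope $S^n$ of all $x\in\Rset^{E_n}$ with
\begin{eqnarray}
x(\delta(v))=2 &\quad&\mbox{for all } v\in V_n,\label{deg}\\
x(\delta(U))\ge2 &\quad&\mbox{for all } \emptyset\ne U\subsetneq V_n,\label{cut}\\
0\le x_e\le1 &\quad&\mbox{for all } e\in E_n.
\end{eqnarray}
Its optimum is $LP(c)$, and its \emph{integrality gap} is the supremum of $OPT(c)/LP(c)$ over metric costs. The \emph{support graph} $G_x$ of $x\in S^n$ consists of the edges of positive value. An edge is \emph{fractional} if $0<x_e<1$, and it is a \emph{$t$-edge} if $x_e=t$. The point $x$ is \emph{$\frac12$-integer} if all its fractional edges are $\frac12$-edges.

A \emph{tour} of a graph is a multiset of its edges that is connected, spanning, and has even degree at every node. Under metric costs a tour can be shortcut to a Hamiltonian cycle of no greater cost. Let $T^n$ be the convex hull of the incidence vectors of tours of $K_n$. The integrality gap is the least $\rho$ such that $\rho x\in T^n$ for all $n$ and all $x\in S^n$ \cite{goemans,CV}, and we define the integrality gap of a class of points in the same way. The $\frac43$ Conjecture then reads as follows.

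\begin{conjecture}\label{conj:main}
If $x\in S^n$, then $\frac43x\in T^n$.
\end{conjecture}

The classical upper bound is $\frac32$ \cite{Wolsey,SW}. Karlin, Klein and Oveis Gharan \cite{KKO} lowered it by $10^{-36}$, and Gurvits, Klein and Leake \cite{GKL} improved this slightly. Schalekamp, Williamson and van Zuylen \cite{SWZ} conjectured that the worst case occurs at $\frac12$-integer points. For instances with a $\frac12$-integer LP optimum, the work in \cite{KKOhalf,Gupta,KT} has brought the ratio down to $1.49776$.

The value $\frac43$ has been reached only for special classes. Boyd and Carr \cite{BC} proved it for the $\frac12$-integer points whose $\frac12$-edges form disjoint triangles. Jin, Klein and Williamson \cite{JKW} proved it for $\frac12$-integer cycle cut instances, which are defined by a condition on the tight cuts. Villa, Vercesi, Barta and Mastrolilli \cite{Villa} proved it for optimal solutions with at most $n+8$ nonzero entries.

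A \emph{Boyd-Carr point} is a point $x\in S^n$ whose support graph is cubic, with one $1$-edge at each node, and whose fractional edges form disjoint $4$-cycles. These points form a \emph{fundamental class}: a bound on their integrality gap is a bound for all points \cite{BC}. Boyd and Seb\H{o} \cite{BS} began the study of the $\frac12$-integer case. They defined a \emph{square point} as a $\frac12$-integer point of $S^n$ whose $\frac12$-edges form node-disjoint $4$-cycles, so that paths of $1$-edges are allowed as well. Their main theorem states that $\frac{10}7x\in T^n$ for every square point $x$, and their examples show that no constant below $\frac43$ is possible. To our knowledge $\frac{10}7$ has remained the best bound. Square points need not be cycle cut instances, and the bound $\frac97$ of Haddadan and Newman \cite{HN2ec} for square points concerns $2$-edge-connected multigraphs, not tours.

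In this paper we determine the gap of square points, within a larger class. Call $x\in S^n$ a \emph{short-cycle point} if its fractional edges can be partitioned into cycles of length $3$ or $4$, called \emph{cells}, such that any two consecutive edges of a cell have values summing to $1$. Cells may share nodes. A \emph{triangle} cell therefore has values $\frac12,\frac12,\frac12$, and a \emph{square} cell has values $a,1-a,a,1-a$. Square points, the triangle points of \cite{BC} and all Boyd-Carr points are short-cycle points. Let $\theta(x)\le\frac12$ be the smallest value of a fractional edge, with $\theta(x):=\frac12$ if there is none. We prove the following for short-cycle points $x$.
\begin{itemize}
\item[(a)] If $x$ is $\frac12$-integer, then $\frac43x\in T^n$ (Theorem~\ref{thm:main}). In particular, the integrality gap of square points is exactly $\frac43$.
\item[(b)] The same conclusion holds whenever $\theta(x)\ge\frac7{18}$ (Theorem~\ref{thm:range}). There is an explicit bound below $\frac32$ whenever $\theta(x)>\frac13$ (Corollary~\ref{cor:interp}).
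\item[(c)] If $\theta(x)\ge\frac7{16}$, a tour of cost at most $\frac43cx$ can be found in polynomial time (Theorem~\ref{thm:alg}).
\end{itemize}
Statement (b) with no restriction on $\theta(x)$ is equivalent to Conjecture~\ref{conj:main}, and we do not prove it. At the end of Section~\ref{sec:range} we show which open problems the thresholds $\frac13$ and $\frac14$ would solve.

Boyd and Seb\H{o} combine a Hamiltonian cycle with tours built from rainbow $1$-trees. We start instead from a perfect matching of a cubic graph, double some of its edges and delete the others. This idea is due to M\"omke and Svensson \cite{MS}; see also \cite{MMP,BSSS} for the use of such matchings. To restore connectivity we exchange the two perfect matchings of a square, as Boyd and Seb\H{o} do in their arguments based on Kotzig's theorem \cite{Kotzig}. The new ingredient is a way to guarantee that every such exchange goes from the more expensive matching of the square to the cheaper one.

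Section~\ref{sec:tools} collects the tools. Section~\ref{sec:half} proves (a), using no outside result other than Edmonds' description of the perfect matching polytope. Section~\ref{sec:range} derives (b) with the help of a theorem of Legault \cite{Legault}, and Section~\ref{sec:alg} contains the algorithm.

\section{Polyhedral Preliminaries and Other Tools}\label{sec:tools}

Adding two copies of an edge to a tour gives a tour, and so does removing two copies of an edge of multiplicity at least three. Hence $T^n$ is the sum of a polytope and $\Rset_+^{E_n}$, and separation gives the following criterion.

\begin{lemma}\label{lem:sep}
A vector $z$ belongs to $T^n$ if and only if for every $c\in\Rset_+^{E_n}$ there is a tour $J$ with $c(J)\le cz$.
\end{lemma}

We may thus fix the costs first and let the construction depend on them. The three lemmas below are standard, and we include their short proofs.

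\subsection{Perfect Matchings in Cubic Graphs}

\begin{lemma}\label{lem:match} {\rm (cf.\ \cite{NP,BSSS})}
Let $G=(V,E)$ be a $2$-edge-connected cubic graph and $c^*\in\Rset^E$. Then $G$ has a perfect matching $N$ with $c^*(N)\le\frac13c^*(E)$ that contains exactly one edge of every $3$-edge cut.
\end{lemma}

\begin{proof}
By Edmonds' theorem \cite{Edmonds}, the convex hull of perfect matchings consists of the vectors $y\ge0$ with $y(\delta(v))=1$ for all nodes $v$ and $y(\delta(U))\ge1$ for all sets $U$ of odd size. In a cubic graph $|\delta(U)|$ and $|U|$ have the same parity, so here $|\delta(U)|\ge3$ for odd $|U|$. The vector with all entries $\frac13$ is therefore a convex combination of perfect matchings, with positive coefficients. Each of them meets every $3$-edge cut, and on average they meet it once, so each meets it exactly once. Let $N$ be the cheapest of them. \qed
\end{proof}

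\subsection{Cuts with Two Edges}

For edges $e,f$ of a $2$-edge-connected graph, write $e\sim f$ if $e=f$ or $\{e,f\}$ is a cut. A nonempty symmetric difference of cuts is a cut, so $\sim$ is an equivalence relation. We refer to its classes simply as \emph{classes}.

\begin{lemma}\label{lem:nested}
Let $\delta(U)$ and $\delta(U')$ be $2$-edge cuts of a $2$-edge-connected graph that lie in different classes, and suppose some node is outside $U\cup U'$. Then $U$ and $U'$ are disjoint, or one contains the other.
\end{lemma}

\begin{proof}
Suppose not. Then $\delta(U\cap U')$ and $\delta(U\cup U')$ are cuts, and by submodularity they have at most four edges in total. So $\delta(U\cap U')$ consists of two edges of $\delta(U)\cup\delta(U')$. In a connected graph a cut determines its shores, so this cut is neither $\delta(U)$ nor $\delta(U')$. It therefore has one edge from each, and the two classes coincide, a contradiction. \qed
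\end{proof}

\subsection{Exchanges in Squares}

The next lemma is a variant of the greedy step in \cite{BS}.

\begin{lemma}\label{lem:switch}
Let $J$ be a multiset of edges of $G=(V,E)$ with all degrees even, and let $\Oscr$ be a family of node-disjoint $4$-cycles. Suppose that each $Q\in\Oscr$ has perfect matchings $P_Q$ and $\bar P_Q$ such that $J$ contains each edge of $P_Q$ once and no edge of $\bar P_Q$. If $J\cup\bigcup_{Q\in\Oscr}\bar P_Q$ is connected and spanning, then replacing $P_Q$ by $\bar P_Q$ for a suitable set of $Q\in\Oscr$ turns $J$ into a tour.
\end{lemma}

\begin{proof}
If $(V,J)$ is disconnected, an edge of some $\bar P_Q$ joins two of its components. The two edges of $P_Q$ then lie one in each of these components. Neither edge is a bridge of its component, because all degrees are even. Replacing $P_Q$ by $\bar P_Q$ thus merges the two components, and changes no degree and no other component. All nodes of $Q$ now lie in one component, so the hypothesis holds for $\Oscr\setminus\{Q\}$, and we repeat. \qed
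\end{proof}

\section{Tight Bounds for $\frac12$-integer Points}\label{sec:half}

We first translate short-cycle points into weighted graphs. We do this for arbitrary fractional values, since Section~\ref{sec:range} needs that generality.

A \emph{frame} is a simple graph $G=(V,E)$ with costs $c\in\Rset_+^E$ and a family of node-disjoint triangles and squares ($4$-cycles), again called cells, subject to the following condition. If $M$ denotes the set of edges that lie in no cell, then each node of a cell is incident with exactly one edge of $M$, and every other node with exactly two. We name the two perfect matchings of each square $Q$ so that
\begin{equation}\label{eq:rails}
c(P_Q)\ge c(\bar P_Q),
\end{equation}
and we call the edges of $P_Q$ the \emph{rails} of $Q$ and those of $\bar P_Q$ its \emph{rungs}.

The \emph{skeleton} $H$ of the frame arises from $G$ by contracting every triangle and every rung, and then merging the two parallel rails of each square $Q$ into one edge $e_Q$. Its edges are those of $M$ and the \emph{square edges} $e_Q$. Each end of $e_Q$ is incident with exactly two further edges, both in $M$. The cuts of $H$ correspond to the cuts of $G$ that contain no rung and no edge of a triangle.

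A \emph{weighting} is a map $w:E(H)\to[0,2]$ that equals $1$ on $M$. It is \emph{feasible} if $w(C)\ge2$ for every cut $C$ of $H$. Thus an integer weighting is feasible if and only if the edges of positive weight form a connected spanning subgraph of $H$ in which every bridge has weight $2$. Define $x^w\in\Rset^E$ to be $1$ on $M$, $\frac12$ on the triangles, $\frac12w(e_Q)$ on the rails of $Q$, and $1-\frac12w(e_Q)$ on the rungs of $Q$. By (\ref{eq:rails}), the cost $cx^w$ is a nondecreasing function of each $w(e_Q)$.

\begin{lemma}\label{lem:frame}
Let $x$ be a short-cycle point and $c\in\Rset_+^{E_n}$. There is a frame $G$ with a $2$-edge-connected skeleton, and a feasible weighting $w$, such that $cx^w=cx$ and $2\theta(x)\le w(e)<2$ for all $e$. Moreover, every tour of $G$ yields a tour of $G_x$ of the same cost. If $x$ is $\frac12$-integer, then $w$ is identically $1$.
\end{lemma}

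\begin{proof}
Each cell through a node $v$ contributes $1$ to $x(\delta(v))$, so $v$ lies on at most two cells. If it lies on two, split it into nodes $v'$ and $v''$, one for each cell, and join them by a $1$-edge of cost $0$. The degree constraints (\ref{deg}) still hold. Consider a cut $\delta(U)$ with $v'\in U$ and $v''\notin U$, other than $\delta(v'')$. Adding $v''$ to $U$ removes the new edge from the cut and adds edges of total value at most $1$. The result corresponds to a cut of the old graph. So (\ref{cut}) still holds as well. Contracting $v'v''$ turns a tour of the new support graph into a tour of the old one, of the same cost.

After all these splittings the support graph is a frame, with $M$ the set of $1$-edges. Let $w(e_Q)$ be the total value of the two rails of $Q$. Then $x^w$ is the split point, and $w$ is feasible by (\ref{cut}). The bounds on $w$ are clear. Since all weights are less than $2$, every cut of $H$ has at least two edges. \qed
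\end{proof}

Call a frame \emph{reduced} if its skeleton is $2$-edge-connected and every square edge lies in a $2$-edge cut of the skeleton.

\begin{lemma}\label{lem:reduce}
Let $w$ be a feasible integer weighting of a frame $G$. Then some spanning subgraph $G'=(V,E')$ of $G$ is a reduced frame whose set $M'$ of edges outside the cells satisfies
\[
c(M')+\tfrac12c(E'\setminus M')\le cx^w .
\]
\end{lemma}

\begin{proof}
As long as possible, apply the first of the following operations that applies to some square $Q$.
\begin{itemize}
\item[(R1)] If lowering $w(e_Q)$ by $1$ gives a feasible weighting, lower it.
\item[(R2)] If $w(e_Q)=0$, delete the rails of $Q$ and move its rungs to $M$.
\item[(R3)] If $w(e_Q)=2$, delete the rungs of $Q$ and move its rails to $M$.
\end{itemize}
Each operation yields a frame and does not increase $cx^w$, and at most three operations are applied to each square. We check that (R2) and (R3) preserve feasibility.

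After (R2), the new skeleton is obtained from $H-e_Q$ by subdividing an edge of $M$ at each end of $e_Q$. Edges of weight $1$ are not bridges of the subgraph of positive weight, so no new bridge appears in that subgraph.

When (R3) is applied, all weights are positive and $e_Q$ lies in a cut of weight $2$. So $e_Q=ab$ is a bridge of $H$. Let $H_a$ and $H_b$ be the components of $H-e_Q$ containing $a$ and $b$. The two edges of $M$ at $a$ are not bridges, so they lie on a common cycle of $H_a$, and likewise at $b$. The new skeleton arises from $H_a\cup H_b$ by splitting $a$ into $a_1,a_2$ and $b$ into $b_1,b_2$, and adding the rails $a_1b_1$ and $a_2b_2$. The two cycles become paths, which form a cycle together with the rails. Hence the new skeleton is connected and the rails are not bridges. Every cycle of $H$ through $a$ or $b$ can be closed up again using the rails and the path on the other side. So every bridge of the new skeleton was a bridge of $H$, and has weight $2$.

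When no operation applies, $w$ is identically $1$, and feasibility says that the skeleton is $2$-edge-connected. Since (R1) does not apply, every square edge lies in a $2$-edge cut. \qed
\end{proof}

The next theorem is the core of the paper. Its idea is as follows. Take a perfect matching $N$, double its edges in $M$, and delete its edges in the cells. If $N$ contains both rungs of a square, any resulting loss of connectivity can be repaired for free, by Lemma~\ref{lem:switch} and (\ref{eq:rails}). We must prevent $N$ from containing both rails. Lemma~\ref{lem:match} does this when the two rails lie in a $3$-edge cut, and we create such cuts by shrinking at most one square in each class.

\begin{theorem}\label{thm:reduced}
Every reduced frame $G=(V,E)$ has a tour of cost at most
\[
\tfrac43c(M)+\tfrac23c(E\setminus M).
\]
\end{theorem}

\begin{proof}
If there is no cell, then $G$ is a cycle and we are done. Otherwise $M$ consists of paths whose ends lie on cells. Replace each path by a single edge of the same total cost, allowing parallel edges. Then $G$ is cubic and $M$ is a perfect matching. The skeleton $H$ remains $2$-edge-connected, and every square edge remains in a $2$-edge cut. As $H$ is now cubic, it has no loop. The tour we construct will use every edge of $M$ once or twice, so it gives a tour of the original frame of the same cost.

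\medskip\noindent
{\bf Leaders.} Consider a class of $H$ that consists of square edges only. It has at least two edges. Choose two of them, $e_Q$ and $e_{Q'}$, and call $Q$ the \emph{leader} of the class and $Q'$ the \emph{partner} of $Q$. Classes containing an edge of $M$ have no leader. Squares that are not leaders, including all partners, are called \emph{ordinary}.

Fix a root node of $H$. For a leader $Q$, take the shore of the cut $\{e_Q,e_{Q'}\}$ that avoids the root, and let $U_Q$ be the corresponding set of nodes of $G$. Then
\begin{equation}\label{eq:UQ}
\delta(U_Q)=P_Q\cup P_{Q'} .
\end{equation}
By Lemma~\ref{lem:nested}, any two of the sets $U_Q$ are disjoint or nested. Label the nodes of the leader $Q$ so that its rails are $a_1b_1$ and $a_2b_2$, with $b_1,b_2\in U_Q$ and $a_1,a_2\notin U_Q$. Its rungs are then $a_1a_2$ and $b_1b_2$. Let $f_i$ be the edge of $M$ at $a_i$, and $g_i$ the edge of $M$ at $b_i$.

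Let $G^*=(V^*,E^*)$ be the cubic graph obtained from $G$ by contracting the rungs of each leader $Q$ and merging its rails into $e_Q$. Both $G$ and $G^*$ are $2$-edge-connected: they are connected, and a bridge would lie outside their cells and so be a bridge of $H$.

Let $R$ be an ordinary square. The class of $e_R$ contains an edge $f$ that either belongs to $M$ or is the square edge of a leader. In both cases $f$ is an edge of $G^*$, and
\[
C_R:=P_R\cup\{f\}
\]
is a $3$-edge cut of $G^*$.

\medskip\noindent
{\bf From a matching to an even multigraph.} Let $N$ be a perfect matching of $G^*$ that meets each $C_R$ exactly once. In particular, $N$ does not contain both rails of an ordinary square. Let $B$ be the set of edges of the triangles and the ordinary squares. Define a multiset $J$ of edges of $G$ as follows.
\begin{itemize}
\item[(i)] Take the edges of $M\setminus N$ once, and those of $M\cap N$ twice.
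\item[(ii)] Take the edges of $B\setminus N$ once.
\item[(iii)] For a leader $Q$ with $e_Q\in N$, take both rails of $Q$ once.
\item[(iv)] For a leader $Q$ with $e_Q\notin N$, there are unique $i,j\in\{1,2\}$ with $f_i,g_j\in N$. Take $a_1a_2$ and $a_ib_i$ once. If $j=i$, also take $b_1b_2$ once. If $j\ne i$, call $Q$ \emph{skew}.
\end{itemize}
All degrees in $J$ are even. A node outside the leaders has degree $4$ or $2$, according to whether its edge of $N$ lies in $M$ or in $B$. In case (iii) the four nodes have degree $2$. In case (iv) with $j=i$, the nodes $a_i,b_i$ have degree $4$ and the other two have degree $2$. In the skew case $a_i$ has degree $4$ and the other three have degree $2$; the node $b_j$ is met only by the two copies of $g_j$.

\medskip\noindent
{\bf The cost.} Define $c^*\in\Rset^{E^*}$ by $c^*_e:=c_e$ for $e\in M$, $c^*_e:=-c_e$ for $e\in B$, and $c^*_{e_Q}:=c(P_Q)$ for each leader $Q$. Then, for each leader $Q$ and $i=1,2$, add $c_{a_ib_i}+c(\bar P_Q)$ to $c^*_{f_i}$. Rules (i)--(iv) give
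\[
c(J)\le c(M)+c(B)+c^*(N).
\]
Moreover, with the sum taken over the leaders,
\[
c^*(E^*)=c(M)-c(B)+2\sum_Q\bigl(c(P_Q)+c(\bar P_Q)\bigr).
\]
We choose $N$ by Lemma~\ref{lem:match}, so that $c^*(N)\le\frac13c^*(E^*)$. It follows that
\begin{equation}\label{eq:costJ}
c(J)\le\tfrac43c(M)+\tfrac23c(E\setminus M).
\end{equation}

\medskip\noindent
{\bf Connectivity.} Let $\Oscr$ be the family of squares whose edges in $J$ are exactly the two rails. Let $J^+$ be $J$ together with the rungs of these squares.

\medskip\noindent
{\bf Claim.} $J^+$ is connected and spanning.

\medskip
Suppose that a cut $\delta(W)$ of $G$ is disjoint from $J^+$. It contains no edge of $M$. A triangle loses at most one edge to $N$. An ordinary square either loses at most one edge, or loses both rungs and belongs to $\Oscr$. A leader that is not skew either belongs to $\Oscr$ or has three of its edges in $J$. The nodes of each of these cells are connected in $J^+$, so $\delta(W)$ consists of edges of skew leaders. In a skew leader, $J$ connects the three nodes other than $b_j$. So if a skew leader meets $\delta(W)$, it does so in its two edges at $b_j$, one of which is the rung $b_1b_2$.

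Since $G$ is connected, some leader meets $\delta(W)$. Among these leaders choose $Q$ with $U_Q$ inclusionwise minimal. No other leader $R$ meeting $\delta(W)$ has a node in $U_Q$. Indeed, by (\ref{eq:UQ}) such an $R$ would lie entirely in $U_Q$. The set $U_R$ contains exactly two of the four nodes of $R$, so it would meet $U_Q$ without containing $U_Q$. This would give $U_R\subsetneq U_Q$, against the choice of $Q$.

Consequently the rung $b_1b_2$ of $Q$ is the only edge of $\delta(W)$ with both ends in $U_Q$. The partner $Q'$ is ordinary, so it lies on one side of $\delta(W)$. Replacing $W$ by its complement if necessary, assume that $W$ contains no node of $Q'$. The set $X:=W\cap U_Q$ contains exactly one of $b_1,b_2$, say $b_k$, and (\ref{eq:UQ}) gives
\[
\delta(X)=\{b_1b_2,\ a_kb_k\}.
\]
These are two of the three edges at $b_k$. Hence $\delta(X\setminus\{b_k\})=\{g_k\}$, and $g_k$ is a bridge of $G$. This contradiction proves the claim.

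\medskip
By the claim and Lemma~\ref{lem:switch}, replacing the rails by the rungs in some squares of $\Oscr$ turns $J$ into a tour. By (\ref{eq:rails}) this does not increase the cost, so (\ref{eq:costJ}) finishes the proof. \qed
\end{proof}

Combining Lemma~\ref{lem:reduce} with Theorem~\ref{thm:reduced} gives:

\begin{corollary}\label{cor:integer}
If $w$ is a feasible integer weighting of a frame $G$, then $G$ has a tour of cost at most $\frac43cx^w$.
\end{corollary}

Our first main result follows.

\begin{theorem}\label{thm:main}
Let $x\in S^n$ be a $\frac12$-integer point whose $\frac12$-edges can be partitioned into cycles of length $3$ or $4$. Then $\frac43x\in T^n$.
\end{theorem}

\begin{proof}
The point $x$ is a short-cycle point. For every $c\ge0$, Lemma~\ref{lem:frame} and Corollary~\ref{cor:integer} give a tour of cost at most $\frac43cx$. Apply Lemma~\ref{lem:sep}. \qed
\end{proof}

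\begin{corollary}\label{cor:exact}
The integrality gap of square points is exactly $\frac43$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound, Boyd and Seb\H{o} \cite[Section~3]{BS} construct square points $x$, the $k$-donuts, and metric costs $c$ with $cx=3k^2+k$ and $OPT(c)=4k^2-2k+2$. The ratio tends to $\frac43$. \qed
\end{proof}

\section{Improved Bounds beyond $\frac12$-integer Points}\label{sec:range}

Corollary~\ref{cor:integer} applies to every feasible integer weighting, including those that use the values $0$ and $2$. We now show that a feasible weighting with no small entries can be rounded to an integer one at no cost. We use the following known results.

\begin{theorem}\label{thm:cover} {\rm\cite{BL,Legault,HN2ec}}
Let $\mu=\frac79$. For every $3$-edge-connected graph there is a convex combination of $2$-edge-connected spanning subgraphs, none using an edge more than once, in which every edge has total coefficient at most $\mu$. For $\mu=\frac78$ such a convex combination can be found in polynomial time.
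\end{theorem}

Boyd and Legault \cite{BL} proved this with $\mu=\frac45$, and reduced the general case to cubic graphs. Legault \cite{Legault} improved the constant to $\frac79$. The algorithmic statement is due to Haddadan and Newman \cite{HN2ec}, whose introduction quotes the earlier results in the form above. Loops play no role here, and we regard a graph with one node as $3$-edge-connected.

\begin{lemma}\label{lem:round}
Let $\mu$ be as in Theorem~\ref{thm:cover}, and let $w$ be a feasible weighting of a frame with $\mu\le w(e)<2$ for all edges $e$ of the skeleton $H$. Then there is a feasible integer weighting $m$ with $cx^m\le cx^w$.
\end{lemma}

\begin{proof}
The skeleton is $2$-edge-connected, as all weights are less than $2$. Call an edge $e$ \emph{light} if $w(e)<1$. If $e$ is light and $f$ is another edge of its class, then
\begin{equation}\label{eq:heavy}
w(f)-1\ge1-w(e)>0 .
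\end{equation}
So a class has at most one light edge, and if it has one, it contains no edge of $M$. Choose a representative in each class, taking the light edge if there is one. Let $H'$ be obtained from $H$ by contracting all other edges. The cuts of $H'$ are the cuts of $H$ that consist of representatives. None of them has exactly two edges, so $H'$ is $3$-edge-connected.

Let $D$ be a set of light edges such that $H'-D$ is $2$-edge-connected. Define $m^D$ to be $0$ on $D$, $2$ on the other edges of the classes that meet $D$, and $1$ elsewhere. This is an integer weighting.

\medskip\noindent
{\bf Claim.} $m^D$ is feasible.

\medskip
Let $C$ be a cut of $H$. We may assume that $m^D$ does not take the value $2$ on $C$, so that $m^D(C)=|C\setminus D|$. If $C\cap D=\emptyset$, this is at least $2$. Suppose that $C\cap D\ne\emptyset$. For each $f\in C$ that is not a representative, take the symmetric difference with the cut formed by $f$ and its representative. That representative is not in $D$, since $m^D(f)\ne2$. We obtain a set $C'$ of representatives with $C'\cap D=C\cap D\ne\emptyset$ and $|C'\setminus D|\le|C\setminus D|$. So $C'$ is a cut of $H'$, and $|C'\setminus D|\ge2$ by the choice of $D$. This proves the claim.

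\medskip
Put $d(e_Q):=\frac12(c(P_Q)-c(\bar P_Q))\ge0$ for square edges, and $d(e):=0$ for $e\in M$. Let $\gamma$ be the value of $cx^u$ for the weighting $u\equiv1$. Every weighting $u$ then satisfies
\[
cx^u=\gamma+\sum_{e\in E(H)}(u(e)-1)\,d(e).
\]
For a light edge $e$ let $g(e):=d(e)-\sum_{f\sim e,\,f\ne e}d(f)$, and let $L$ be the set of light edges with $g(e)>0$. Then $cx^{m^D}=\gamma-g(D)$. Classes without a light edge contribute a nonnegative amount to $cx^w-\gamma$, so (\ref{eq:heavy}) gives
\[
cx^w\ \ge\ \gamma-\sum_{e\ \mathrm{light}}(1-w(e))\,g(e)\ \ge\ \gamma-(1-\mu)\,g(L).
\]
Apply Theorem~\ref{thm:cover} to $H'$. Each edge is missing from subgraphs of total coefficient at least $1-\mu$. Hence for one of these subgraphs, the set $D$ of edges of $L$ missing from it has $g(D)\ge(1-\mu)g(L)$. The graph $H'-D$ contains that subgraph, so it is $2$-edge-connected, and $m:=m^D$ is as required. \qed
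\end{proof}

\begin{theorem}\label{thm:range}
Let $x$ be a short-cycle point with $\theta(x)\ge\frac7{18}$. Then $\frac43x\in T^n$. In particular, this holds for every Boyd-Carr point whose fractional values lie in $[\frac7{18},\frac{11}{18}]$.
\end{theorem}

\begin{proof}
Fix $c\ge0$. Lemma~\ref{lem:frame} gives a frame and a feasible weighting $w$ with $\frac79\le w<2$ and $cx^w=cx$. By Lemma~\ref{lem:round} and Corollary~\ref{cor:integer} there is a tour of cost at most $\frac43cx$. Apply Lemma~\ref{lem:sep}. \qed
\end{proof}

With $\mu=\frac45$ in place of $\frac79$, the same proof gives the interval $[\frac25,\frac35]$ from \cite{BL} alone. Below the threshold we can interpolate with the classical bound, which states that $\frac32y\in T^n$ for all $y\in S^n$ \cite{Wolsey,SW}.

\begin{corollary}\label{cor:interp}
Let $x$ be a short-cycle point with $\frac13\le\theta:=\theta(x)\le\frac7{18}$. Then $\rho x\in T^n$ for
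\[
\rho=\frac32-\frac{11}{18}\cdot\frac{3\theta-1}{1-\theta}.
\]
\end{corollary}

\begin{proof}
Let $h$ arise from $x$ by replacing every fractional value by $\frac12$, and put $y^t:=h+t(x-h)$. Let $t_1:=\frac19/(\frac12-\theta)$ and $t_2:=\frac16/(\frac12-\theta)$, so that $t_1\le1\le t_2$.

We check that $y^t\in S^n$ for $0\le t\le t_2$. The degree constraints hold, and the fractional values of $y^t$ lie in $[\frac13,\frac23]$. Let $C$ be a cut. Every cell has an even number of edges in $C$, so $h(C)$ is an integer. Since $2\le x(C)<2h(C)$, we have $h(C)\ge2$. If $h(C)=2$, then $y^t(C)=2+t(x(C)-2)\ge2$. If $h(C)\ge3$, then $y^t(C)\ge\frac23h(C)\ge2$.

Put $y':=y^{t_1}$, $y'':=y^{t_2}$ and $\lambda:=18\theta-6\in[0,1]$. Then $x=\lambda y'+(1-\lambda)y''$, and $y'$ is a short-cycle point with $\theta(y')=\frac7{18}$. By Theorem~\ref{thm:range} and the classical bound,
\[
\lambda\,\tfrac43y'+(1-\lambda)\,\tfrac32y''=\tfrac32x-\tfrac\lambda6y'\ \in\ T^n .
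\]
Over the support of $x$, the ratio $y'_e/x_e$ is smallest when $x_e=1-\theta$, and there it equals $\frac{11}{18}/(1-\theta)$. Hence $\frac32x-\frac\lambda6y'\le\rho x$, and so $\rho x\in T^n$. \qed
\end{proof}

We end this section by explaining what a wider range would imply. The construction below is in the spirit of the proof in \cite{BC} that Boyd-Carr points form a fundamental class.

\begin{proposition}\label{prop:limit}
For every $y\in S^n$ there is a Boyd-Carr point $x\in S^{n'}$, whose fractional values are the numbers $y_e/2$ and $1-y_e/2$ with $y_e>0$, such that $\rho x\in T^{n'}$ implies $\rho y\in T^n$.
\end{proposition}

\begin{proof}
Replace each node $v$ of degree $k$ in $G_y$ by a cycle $Z_v$ of length $2k$. Give every second edge of $Z_v$ the value $1$, and assign the other $k$ edges to the $k$ edges of $G_y$ at $v$. For each edge $e=uv$ of $G_y$, give the value $1-y_e/2$ to the two edges assigned to $e$, and complete them to a square by two edges of value $y_e/2$ between $Z_u$ and $Z_v$. The resulting vector $x$ satisfies the degree constraints.

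A cut that splits no cycle $Z_v$ has the value of a cut of $y$. Any other cut contains two edges of some $Z_v$, and these do not lie in a common square. Each is a $1$-edge or lies in a square that contributes at least $1$ to the cut. So $x$ is a Boyd-Carr point. Contracting the cycles $Z_v$ is a linear map that takes tours of $G_x$ to tours of $G_y$, and takes $x$ to $y$. \qed
\end{proof}

Take $y$ to be $\frac23$ on the edges of a simple $3$-edge-connected cubic graph. Then $\theta(x)=\frac13$. So Theorem~\ref{thm:range} with threshold $\frac13$ would show that the vector with value $\frac89$ on the edges of such a graph is in $T^n$. This is a question from \cite{Sebo}, and the best constant we know of is $\frac{17}{18}$ \cite{HNglue}. If $y$ is $\frac12$-integer, then $\theta(x)\ge\frac14$. So the threshold $\frac14$ would give Conjecture~\ref{conj:main} for all $\frac12$-integer points. We leave both cases open.

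\section{Related Algorithms}\label{sec:alg}

The proofs above translate into a deterministic algorithm. We assume that the cells are given together with $x$. For square points and Boyd-Carr points they are just the components formed by the fractional edges.

\medskip\noindent
{\bf Algorithm for short-cycle points}

\smallskip\noindent
{\bf Input}: Rational costs $c\ge0$, and a rational short-cycle point $x$ with $\theta(x)\ge\frac7{16}$.

\smallskip\noindent
{\bf Output}: A tour of $G_x$.

\begin{enumerate}
\item Build the frame and the weighting $w$ of Lemma~\ref{lem:frame}.
\item If $w$ is not integer, round it as in Lemma~\ref{lem:round} with $\mu=\frac78$.
\item Apply (R1)--(R3) until the frame is reduced. If no cell remains, take the remaining cycle as $J$ and go to Step~6.
\item Construct $G^*$, $c^*$ and the cuts $C_R$ as in the proof of Theorem~\ref{thm:reduced}. With $\Lambda:=1+\sum_{e\in E^*}|c^*_e|$, find a perfect matching $N$ of $G^*$ that minimizes
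\[
c^*(N)+\Lambda\sum_{R\ \mathrm{ordinary}}|N\cap C_R| .
\]
\item Build $J$ by rules (i)--(iv). While $J$ is disconnected, find a square whose rails lie in different components of $J$ and whose rungs are not in $J$, and replace its rails by its rungs. Then restore the paths of $M$.
\item Undo the splittings of Step~1 and output $J$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
The algorithm runs in polynomial time and returns a tour of cost at most $\frac43cx$. In particular, given metric costs and an optimal solution $x$ of the subtour LP that is a square point, or any short-cycle point with $\theta(x)\ge\frac7{16}$, a Hamiltonian cycle of cost at most $\frac43LP(c)$ can be found in polynomial time.
\end{theorem}

\begin{proof}
In Step~2 all weights are at least $\frac78$. The convex combination of Theorem~\ref{thm:cover} is computed in polynomial time, and we try each of its subgraphs. Step~3 performs at most three operations per square, and each test of (R1) is a minimum cut computation. The classes of the skeleton can be found by testing all pairs of edges.

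Step~4 is a minimum cost perfect matching problem \cite{Edmonds}. Every perfect matching meets each $C_R$ at least once, and the matching of Lemma~\ref{lem:match} meets each exactly once. The $c^*$-costs of two matchings differ by less than $\Lambda$. So the optimal $N$ also meets each $C_R$ exactly once, and $c^*(N)\le\frac13c^*(E^*)$. These are the only properties of $N$ used in the proof of Theorem~\ref{thm:reduced}.

Step~5 is the procedure of Lemma~\ref{lem:switch}, and each exchange lowers the number of components. The cost bound follows from Lemmas~\ref{lem:frame}, \ref{lem:round} and~\ref{lem:reduce} and Theorem~\ref{thm:reduced}. For metric costs, shortcut the tour. \qed
\end{proof}

For $\frac12$-integer points Step~2 is skipped, so the algorithm needs only minimum cuts and a single minimum cost perfect matching.

\begin{thebibliography}{99}

\bibitem{BC} S. Boyd, R. Carr, Finding low cost TSP and 2-matching solutions using certain half-integer subtour vertices, Discrete Optimization 8, 525--539 (2011)

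\bibitem{BL} S. Boyd, P. Legault, Toward a 6/5 bound for the minimum cost 2-edge connected spanning subgraph, SIAM Journal on Discrete Mathematics 31 (2017); arXiv:1512.08070

\bibitem{BS} S. Boyd, A. Seb\H{o}, The salesman's improved tours for fundamental classes, Mathematical Programming 186 (2021); arXiv:1705.02385

\bibitem{BSSS} S. Boyd, R. Sitters, S. van der Ster, L. Stougie, The traveling salesman problem on cubic and subcubic graphs, Mathematical Programming 144, 227--245 (2014)

\bibitem{CV} R. Carr, S. Vempala, On the Held-Karp relaxation for the asymmetric and symmetric traveling salesman problems, Mathematical Programming 100, 569--587 (2004)

\bibitem{Edmonds} J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, Journal of Research of the National Bureau of Standards 69B, 125--130 (1965)

\bibitem{goemans} M.X. Goemans, Worst-case comparison of valid inequalities for the TSP, Mathematical Programming 69, 335--349 (1995)

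\bibitem{Gupta} A. Gupta, E. Lee, J. Li, M. Mucha, H. Newman, S. Sarkar, Matroid-based TSP rounding for half-integral solutions, arXiv:2111.09290 (2021)

\bibitem{GKL} L. Gurvits, N. Klein, J. Leake, From trees to polynomials and back again: new capacity bounds with applications to TSP, Proceedings of ICALP, LIPIcs 297, 79:1--79:20 (2024)

\bibitem{HN2ec} A. Haddadan, A. Newman, Efficient constructions of convex combinations for 2-edge-connected subgraphs on fundamental classes, Discrete Optimization 42 (2021); arXiv:1811.09906

\bibitem{HNglue} A. Haddadan, A. Newman, Towards improving Christofides algorithm on fundamental classes by gluing convex combinations of tours, Mathematical Programming 198 (2023); arXiv:1907.02120

\bibitem{JKW} B. Jin, N. Klein, D.P. Williamson, A 4/3-approximation algorithm for half-integral cycle cut instances of the TSP, Proceedings of IPCO (2023); arXiv:2211.04639

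\bibitem{KKOhalf} A. Karlin, N. Klein, S. Oveis Gharan, An improved approximation algorithm for TSP in the half integral case, Proceedings of STOC (2020); arXiv:1908.00227

\bibitem{KKO} A. Karlin, N. Klein, S. Oveis Gharan, A (slightly) improved bound on the integrality gap of the subtour LP for TSP, Proceedings of FOCS, 832--843 (2022)

\bibitem{KT} N. Klein, M. Taziki, Dual charging for half-integral TSP, Proceedings of APPROX/RANDOM, LIPIcs 353, Article 21 (2025); arXiv:2507.17999

\bibitem{Kotzig} A. Kotzig, Moves without forbidden transitions in a graph, Matematick\'y \v{C}asopis 18, 76--80 (1968)

\bibitem{Legault} P. Legault, Towards new bounds for the 2-edge connected spanning subgraph problem, Master's thesis, University of Ottawa (2017); see also arXiv:1706.01609

\bibitem{MS} T. M\"omke, O. Svensson, Removing and adding edges for the traveling salesman problem, Journal of the ACM 63(1), Article 2 (2016)

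\bibitem{MMP} C.L. Monma, B.S. Munson, W.R. Pulleyblank, Minimum-weight two-connected spanning networks, Mathematical Programming 46, 153--171 (1990)

\bibitem{NP} D. Naddef, W.R. Pulleyblank, Matchings in regular graphs, Discrete Mathematics 34, 283--291 (1981)

\bibitem{SWZ} F. Schalekamp, D.P. Williamson, A. van Zuylen, 2-matchings, the traveling salesman problem, and the subtour LP: a proof of the Boyd-Carr conjecture, Mathematics of Operations Research 39(2), 403--417 (2014)

\bibitem{Sebo} A. Seb\H{o}, Y. Benchetrit, M. Stehl\'{\i}k, Problems about uniform covers, with tours and detours, Oberwolfach Report 51/2014, 2912--2915 (2015)

\bibitem{SW} D. Shmoys, D.P. Williamson, Analyzing the Held-Karp TSP bound: a monotonicity property with application, Information Processing Letters 35, 281--285 (1990)

\bibitem{Villa} T. Villa, E. Vercesi, J. Barta, M. Mastrolilli, The integrality gap of the traveling salesman problem is 4/3 if the LP solution has at most $n+8$ non-zero components, preprint, Optimization Online (2026)

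\bibitem{Wolsey} L. Wolsey, Heuristic analysis, linear programming and branch and bound, Mathematical Programming Study 13, 121--134 (1980)

\end{thebibliography}

\end{document}
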